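\documentclass[submission, Phys]{SciPost}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}{\Large \textbf{
Exact Entanglement Dynamics and Volume-Law Criterion for Non-Hermitian Free Fermions}
}\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
We determine the time dependence of the entanglement entropy of translation-invariant free fermions evolving under a non-Hermitian Hamiltonian, at leading order for large times and subsystems. For any number of bands and any dimension we prove a scaling formula, and deduce a necessary and sufficient spectral condition for a volume law. For two-band chains the formula is explicit. Each real mode contributes like an infinite family of entangled pairs, moving at all integer multiples of the group velocity, with weights given in closed form. For the non-Hermitian Su-Schrieffer-Heeger chain this extends the known stationary entropy to the whole evolution. At a distance $\delta$ from the volume-to-area law transition the growth rate vanishes as $\sqrt\delta$, while the stationary entropy density vanishes as $\delta\ln(1/\delta)$. The usual quasiparticle picture therefore underestimates the rate by a diverging factor.}

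\vspace{10pt}
\noindent\rule{\textwidth}{1pt}
\tableofcontents
\noindent\rule{\textwidth}{1pt}
\vspace{10pt}

\section{Introduction\label{sec:intro}}

The growth of entanglement under unitary free-fermion dynamics has a simple description. A quench creates pairs of quasiparticles, and a pair contributes when exactly one of its members lies in the subsystem~\cite{CC}. The stationary entropy of each mode and its group velocity then fix the entropy at all times~\cite{FC,AC}.

Measurements change this behavior and can drive transitions between different scalings of entanglement~\cite{LCF,SRN}. If one keeps only the runs in which no detector clicks, the evolution is generated by a non-Hermitian Hamiltonian~\cite{AGU}. In this setting Le Gal, Turkeshi and Schir\`o~\cite{LTS} found a volume-to-area law transition in a $\mathcal{PT}$-symmetric Su-Schrieffer-Heeger (SSH) chain. They computed the stationary volume-law coefficient and showed that it vanishes when the last real mode disappears. Stationary states have since been studied in non-unitary circuits~\cite{GZD,SCM,LMR}, for different fillings and conservation laws~\cite{Soares}, and in phases with logarithmic entanglement~\cite{XR,LL}.

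Much less is known at finite times. The normalization of the state produces supersonic correlations, which travel at integer multiples of the quasiparticle velocity~\cite{AU}. B\'acsi and D\'ora~\cite{BD} saw their effect on the entropy numerically. They described it approximately by a sum of independent modes, whose rates were left undetermined. The exact time evolution and a quasiparticle picture for it are both posed as open problems in Ref.~\cite{LTS}, and the time dependence is also left open in Ref.~\cite{GZD}. To our knowledge only qualitative descriptions have been given since~\cite{SCM}.

In this work we solve both problems. For a two-band chain and an interval of $\ell$ cells we prove that, at fixed $t/\ell$,
\begin{equation}\label{eq:intro}
S(\ell,t)=\int_{E_k\ \mathrm{real}}\frac{dk}{2\pi}\sum_{m=1}^\infty w_m(k)\,\min\big(2m|v_k|t,\ \ell\big)+o(\ell),
\end{equation}
where $v_k=\partial_kE_k$ and the weights $w_m\ge0$ are elementary functions, given in Eqs.~\eqref{eq:SN} and~\eqref{eq:main}. The volume-law coefficient of Ref.~\cite{LTS} is the limit $t/\ell\to\infty$ of this expression. Equation~\eqref{eq:intro} follows from a formula valid for any number of bands and any dimension, which also decides exactly when a volume law occurs.

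Section~\ref{sec:model} defines the models, and Sec.~\ref{sec:spectrum} identifies the modes that survive at long times. Section~\ref{sec:ent} contains the general formula, its evaluation for two bands and its consequences for the SSH chain. We compare with earlier work in Sec.~\ref{sec:discussion} and conclude in Sec.~\ref{sec:conclusion}. The longer proofs are in three appendices.

\section{Non-Hermitian Free Fermions and the SSH Chain\label{sec:model}}

We consider fermions on $\mathbb Z^D$ with $n$ orbitals per cell and a Hamiltonian $H_{\rm eff}=\sum_kc_k^\dagger H_kc_k$ with finite-range couplings. No symmetry of the $n\times n$ matrix $H_k$ is assumed. The state at time $t$ is
\begin{equation}
|\Psi(t)\rangle=\frac{e^{-iH_{\rm eff}t}|\Psi(0)\rangle}{\|e^{-iH_{\rm eff}t}|\Psi(0)\rangle\|}.
\end{equation}
The initial state is a translation-invariant Slater determinant, whose occupied orbitals at momentum $k$ span the range of an orthogonal projector $P_0(k)$. We assume that $P_0$ is real analytic on an open subset of full measure of the Brillouin zone. This allows for Fermi surfaces. Periodic initial states are included by enlarging the cell.

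The state remains a Slater determinant, described by the orthogonal projector $P_t(k)$ onto $e^{-iH_kt}\,\mathrm{Ran}\,P_0(k)$. We always take the thermodynamic limit first, so that
\begin{equation}
\langle c^\dagger_{j',\beta}c_{j,\alpha}\rangle_t=\int\frac{dk}{(2\pi)^D}\,e^{ik\cdot(j-j')}[P_t(k)]_{\alpha\beta}.
\end{equation}
We also write $P_t$ for the operator with this kernel. Let $\Lambda\subset\mathbb R^D$ be a bounded region of positive volume whose boundary has zero volume. The subsystem consists of the cells in $\ell\Lambda$, and $\chi$ is the projector onto it. Its entanglement entropy is~\cite{Peschel}
\begin{equation}
S(\ell,t)=\tr s(G),\qquad G=\chi P_t\chi,\qquad s(\lambda)=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda).
\end{equation}

Our main example is the chain of Ref.~\cite{LTS},
\begin{equation}\label{eq:ssh}
H_{\rm eff}=-\sum_j\Big[\big(1-\tfrac h2\big)c^\dagger_{A,j}c_{B,j-1}+\big(1+\tfrac h2\big)c^\dagger_{A,j}c_{B,j}+\mathrm{h.c.}\Big]-i\gamma\sum_j(n_{A,j}-n_{B,j}),
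\end{equation}
with $h,\gamma\ge0$, prepared in the ground state of the uniform chain $h=\gamma=0$. For $|k|<\pi$ the occupied orbital is $\psi_0=(e^{-ik/2},1)/\sqrt2$. With the orthogonal unit vector $\psi'=-i(e^{-ik/2},-1)/\sqrt2$ one finds
\begin{equation}\label{eq:Hpsi}
H_k\psi_0=-2\cos(k/2)\,\psi_0+g_k\psi',\qquad g_k=\gamma+h\sin(k/2).
\end{equation}

\section{Spectrum and Dominant Modes\label{sec:spectrum}}

The bands of the SSH chain are $\pm E_k$, with
\begin{equation}
E_k^2=h^2-\gamma^2+(4-h^2)\cos^2(k/2).
\end{equation}
All modes are real for $\gamma<\gamma_{PT}=\min(h,2)$, and all are imaginary for $\gamma>\gamma_c=\max(h,2)$. In between, two exceptional points separate the real modes from the imaginary ones~\cite{LTS}. A real mode oscillates forever, whereas an imaginary mode relaxes to an eigenvector. We now make the corresponding distinction for a general model.

Let $r$ be the rank of $P_0(k)$ and let $\Psi_0(k)\in\bigwedge^r\mathbb C^n$ be the Slater vector at momentum $k$. Denote by $\hat H_k$ the action of $H_k$ on this $r$-particle space. Its distinct eigenvalues $\mathcal E_a$ are sums of $r$ eigenvalues of $H_k$. In terms of its spectral projectors $\Pi_a$ and nilpotent parts $N_a$,
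\begin{equation}\label{eq:jordan}
e^{-i\hat H_kt}\Psi_0=\sum_{a,p}e^{-i\mathcal E_at}\,\frac{(-it)^p}{p!}\,N_a^p\Pi_a\Psi_0 .
\end{equation}
A real analytic function on a connected open set is either identically zero or vanishes on a closed null set. Hence the number of distinct eigenvalues is locally constant outside a closed null set, and there $\mathcal E_a$, $\Pi_a$ and $N_a$ are analytic. We apply the same fact to the vectors $N_a^p\Pi_a\Psi_0$ and to the differences $\mathrm{Im}(\mathcal E_a-\mathcal E_b)$. Up to a null set, the zone is then a countable disjoint union of open cubes, which we call patches, on each of which the list of non-zero terms in Eq.~\eqref{eq:jordan} and the ordering of the imaginary parts are fixed.

Among the non-zero terms we keep those with the largest $\mathrm{Im}\,\mathcal E_a$, and among these the ones with the largest $p$. We call their energies $\mathcal E_1,\dots,\mathcal E_J$ \emph{dominant}, and denote their vectors $N_a^p\Pi_a\Psi_0$ by $\Phi_a$. The $\Phi_a$ are linearly independent, because they lie in different generalized eigenspaces. Locally uniformly in $k$,
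\begin{equation}
e^{-i\hat H_kt}\Psi_0\ \propto\ \sum_{a=1}^Je^{-i(\mathcal E_a-\mathcal E_1)t}\,\Phi_a(k)+o(1),\qquad t\to\infty .
\end{equation}

The real functions $\mathcal E_a-\mathcal E_1$, taken modulo constants, generate a torsion-free abelian group. It is isomorphic to $\mathbb Z^d$ for some $d\ge0$ depending on the patch. Choosing a basis $\omega=(\omega_1,\dots,\omega_d)$, we write
\begin{equation}
\mathcal E_a-\mathcal E_1=m_a\cdot\omega(k)+\kappa_a,\qquad m_a\in\mathbb Z^d,\quad m_1=0,
\end{equation}
with constants $\kappa_a$. These can be taken to vanish unless some integer combination of the differences is a non-zero constant. In that exceptional case the entropy may keep oscillating. All limits $t\to\infty$ are then understood along a sequence on which the countably many phases $e^{-i\kappa_at}$ converge, and we absorb their limits into the $\Phi_a$. Every sequence of times has such a subsequence.

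For $m\in\mathbb Z^d\setminus\{0\}$ the function $m\cdot\omega$ is analytic and not constant, so the velocity
\begin{equation}
u_m(k)=\nabla_k\,[m\cdot\omega(k)]
\end{equation}
is non-zero almost everywhere. Using $m\cdot\omega$ as a local coordinate, the Riemann-Lebesgue lemma gives
\begin{equation}\label{eq:RL}
\int dk\,f(k)\,e^{-it\,m\cdot\omega(k)}\to0\qquad(m\neq0)
\end{equation}
for every integrable $f$ on the patch.

Let $F_k(\theta)$ be the one-body density matrix of the vector $\sum_ae^{-im_a\cdot\theta}\Phi_a(k)$ after normalization. This vector never vanishes, so $F_k(\theta)$ is smooth in $k$ and in $\theta\in(\mathbb R/2\pi\mathbb Z)^d$. Locally uniformly in $k$ we have
\begin{equation}\label{eq:PF}
P_t(k)=F_k\big(t\omega(k)\big)+o(1),\qquad F_k(\theta)=\sum_{m\in\mathbb Z^d}F_m(k)\,e^{-im\cdot\theta}.
\end{equation}
The matrix $F_k(\theta)$ is itself a projector. Indeed, $\tr(F_k-F_k^2)$ is non-negative and tends to zero at $\theta=t\omega(k)$, so by Eq.~\eqref{eq:RL} its average over $\theta$ vanishes.

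For unitary dynamics the norm is constant, and $F_k$ has finitely many harmonics. Otherwise the norm oscillates, and dividing by it generally produces infinitely many.

\section{Entanglement Dynamics\label{sec:ent}}

We first give the scaling limit of the entropy for a general model and deduce the condition for a volume law. We then evaluate it for two bands and apply it to the SSH chain.

\subsection{Scaling limit and condition for a volume law}

The harmonic $F_m$ correlates points separated by $t\,u_m(k)$. To keep track of these points we introduce, for each $k$, an auxiliary lattice $\mathbb Z^d$ with $n$ orbitals per site. Let $\hat F_k$ be the operator on this lattice with blocks $\langle m|\hat F_k|m'\rangle=F_{m-m'}(k)$. It is a projector, and hence the correlation matrix of a pure Gaussian state. Given $x\in\Lambda$ and $\tau>0$, let $\chi_W$ project onto the sites
\begin{equation}
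W(k,x)=\{m\in\mathbb Z^d:\ x+\tau u_m(k)\in\Lambda\}.
\end{equation}
Our general result is the following. \emph{For every model and initial state of Sec.~\ref{sec:model}, if $\ell,t\to\infty$ with $t/\ell\to\tau\in(0,\infty)$, then}
\begin{equation}\label{eq:general}
\frac{S(\ell,t)}{\ell^D}\ \to\ \sigma(\tau)=\int\frac{dk}{(2\pi)^D}\int_\Lambda dx\ \tr\,\langle0|\,s\big(\chi_W\hat F_k\chi_W\big)\,|0\rangle .
\end{equation}
The trace is over the $n$ orbitals. The proof, in Appendix~\ref{app:szego}, works for any continuous function in place of $s$ that vanishes at zero, so it also covers all R\'enyi entropies of positive index.

As $\tau\to\infty$ each site $m\ne0$ eventually leaves $W$, for almost every $k$. Dominated convergence gives
\begin{equation}\label{eq:stat}
\sigma(\infty)=|\Lambda|\int\frac{dk}{(2\pi)^D}\,\tr s\big(F_0(k)\big).
\end{equation}
By Eq.~\eqref{eq:RL}, $F_0$ is the symbol of the stationary correlation matrix. Equation~\eqref{eq:stat} is thus the stationary value given by the Szeg\H o theorem.

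Equation~\eqref{eq:general} yields a criterion. \emph{If on some patch two dominant energies have different group velocities, then $\sigma(\tau)>0$ for all $\tau\in(0,\infty]$. Otherwise $\sigma$ vanishes identically.}

To prove it, note that the condition says that $d\ge1$ on some patch. If $d=0$ everywhere, the auxiliary lattice is a single site and $s(\hat F_k)=0$. If $d\ge1$, some $m_a$ is non-zero, and the ray through $\sum_ae^{-im_a\cdot\theta}\Phi_a$ depends on $\theta$. A Slater determinant is fixed up to a phase by its projector, so $F_m(k)\ne0$ for some $m\neq0$. Using $s(\lambda)\ge2\lambda(1-\lambda)$ and $\hat F_k^2=\hat F_k$, we obtain
\begin{equation}
\sigma(\tau)\ge2\int\frac{dk}{(2\pi)^D}\sum_m\tr\big(F_m^\dagger F_m\big)\ \big|\{x\in\Lambda:\ x+\tau u_m(k)\notin\Lambda\}\big| .
\end{equation}
This is positive, because a bounded set of positive volume cannot be invariant, even up to a null set, under a non-zero translation. The bound also stays positive as $\tau\to\infty$.

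For a generic quench the criterion involves only the bands. Suppose that, for almost every $k$, $H_k$ is diagonalizable and $\Psi_0$ has a non-zero component along every $r$-fold product of its eigenvectors. Order the bands $\varepsilon_1,\dots,\varepsilon_n$ by decreasing imaginary part. The dominant states fill the bands with imaginary part larger than $\mathrm{Im}\,\varepsilon_r$, and distribute the remaining particles in all possible ways among the bands with imaginary part equal to it. A volume law therefore occurs if and only if, on an open set of momenta,
\begin{equation}\label{eq:criterion}
\mathrm{Im}\,\varepsilon_r(k)=\mathrm{Im}\,\varepsilon_{r+1}(k)
\end{equation}
and the bands with this imaginary part do not all have the same group velocity.

\subsection{Closed form for two-band chains}

We now take $D=1$, $n=2$, $r=1$ and $\Lambda=[0,1]$. The trace of $H_k$ only multiplies the occupied orbital by a number, so we may assume $H_k^2=E_k^2$. Outside the set $\mathcal R=\{k:E_k^2>0\}$ there is a single dominant energy and no contribution. On $\mathcal R$ we take $E_k>0$ and write
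\begin{equation}
H_k\psi_0=\mu\,\psi_0+\Delta\,\psi_\perp,\qquad\Delta\ge0,
\end{equation}
with $\psi_0,\psi_\perp$ orthonormal. We define $\Omega$, $\vartheta$ and $q$ by
\begin{equation}\label{eq:params}
\mathrm{Re}\,\mu=\Omega\cos\vartheta,\qquad\Delta=\Omega\sin\vartheta,\qquad z_0=\frac{\Omega-E-i\,\mathrm{Im}\,\mu}{\Omega+E-i\,\mathrm{Im}\,\mu},\qquad q=|z_0| .
\end{equation}
Here $\Omega>0$, since otherwise $\psi_0$ would be an eigenvector with a purely imaginary or zero eigenvalue. Hence $q<1$. If $\Delta=0$ or $E_k$ is constant on a patch, that patch contributes neither to Eq.~\eqref{eq:general} nor to Eq.~\eqref{eq:main} below. In the remaining case $d=1$ and $\omega=2E_k$.

The evolved orbital is
\begin{equation}
\Big[\cos Et-iH_k\frac{\sin Et}{E}\Big]\psi_0\ \propto\ (\Omega\cos\vartheta+iy)\,\psi_0+\Omega\sin\vartheta\,\psi_\perp,
\end{equation}
where $y=\mathrm{Im}\,\mu+E\cot Et$. We pass to the time-independent basis $e_1=\cos\frac\vartheta2\,\psi_0+\sin\frac\vartheta2\,\psi_\perp$, $e_2=-\sin\frac\vartheta2\,\psi_0+\cos\frac\vartheta2\,\psi_\perp$. The components become $(\Omega+iy)\cos\frac\vartheta2$ and $(\Omega-iy)\sin\frac\vartheta2$. Setting $z=e^{i\theta}=e^{2iEt}$, so that $\cot Et=i(z+1)/(z-1)$, we find
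\begin{equation}
F_k=\frac12\begin{pmatrix}1+\cos\vartheta&\bar b\,\sin\vartheta\\ b\,\sin\vartheta&1-\cos\vartheta\end{pmatrix},\qquad
b=\frac{\Omega-iy}{\Omega+iy}=e^{i\varphi_0}\,\frac{z-z_0}{1-\bar z_0z},
\end{equation}
with a constant phase $\varphi_0$. The orbital runs around a circle on the Bloch sphere, and $q$ measures the non-uniformity of this motion.

The restriction of $\hat F_k$ to $N$ consecutive sites can now be diagonalized. Let $B_N$ be the $N\times N$ Toeplitz matrix of
\begin{equation}
b(z)=e^{i\varphi_0}\Big[-z_0+(1-q^2)\sum_{m\ge1}\bar z_0^{\,m-1}z^m\Big].
\end{equation}
It is triangular, so $|\det B_N|=q^N$. Since $|b|=1$, the infinite matrix of $b$ is unitary. Therefore $1-B_N^\dagger B_N=C^\dagger C$, where $C$ is the block connecting the $N$ sites to the rest. The entries of $C$ are consecutive terms of a geometric sequence, so $C$ has rank at most one. It follows that the singular values of $B_N$ are $1$, repeated $N-1$ times, and $q^N$.

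A singular value $\lambda$ gives the two eigenvalues $\frac12\big[1\pm\sqrt{1-(1-\lambda^2)\sin^2\vartheta}\,\big]$ of the restricted $\hat F_k$. For $\lambda=1$ these are $0$ and $1$. The entropy of $N$ auxiliary sites is therefore
\begin{equation}\label{eq:SN}
\boxed{\ \mathcal S_N(k)=2\,\eta\big((1-q_k^{2N})\sin^2\vartheta_k\big),\qquad\eta(u)=s\Big(\frac{1+\sqrt{1-u}}2\Big),\ }
\end{equation}
for $N\ge1$, and $\mathcal S_0=0$.

We have $\eta'(u)=\operatorname{artanh}(\nu)/(2\nu)$ with $\nu=\sqrt{1-u}$, so $\eta$ is increasing and concave. Thus $\mathcal S_N$ is concave in $N$, and the numbers $w_m=2\mathcal S_m-\mathcal S_{m-1}-\mathcal S_{m+1}$ are non-negative. They are all strictly positive when $q\sin\vartheta\ne0$. Summation by parts gives
\begin{equation}\label{eq:sumrules}
\mathcal S_N=\sum_{m\ge1}w_m\min(m,N),\qquad\sum_mw_m=\mathcal S_1,\qquad\sum_mm\,w_m=\mathcal S_\infty=2s\big(\cos^2\tfrac\vartheta2\big).
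\end{equation}

It remains to integrate over $x$ in Eq.~\eqref{eq:general}. Put $a=2|v_k|\tau$, with $v_k=\partial_kE_k$. We group the points of $[0,1]$ into sequences $x_0,x_0+a,\dots$ with $0\le x_0<a$, and call $N(x_0)$ the number of points in such a sequence. Since $\hat F_k$ is translation invariant, the integrand summed over one sequence equals $\mathcal S_{N(x_0)}$. The first $m$ points of all sequences fill an interval of length $\min(ma,1)$, so that $\int_0^a\min(m,N(x_0))\,dx_0=\min(ma,1)$. With Eq.~\eqref{eq:sumrules} we arrive at
\begin{equation}\label{eq:main}
\boxed{\ \sigma(\tau)=\int_{\mathcal R}\frac{dk}{2\pi}\sum_{m\ge1}w_m(k)\min\big(2m|v_k|\tau,1\big),\qquad w_m=2\mathcal S_m-\mathcal S_{m-1}-\mathcal S_{m+1}.\ }
\end{equation}
This proves Eq.~\eqref{eq:intro}.

For a Hermitian $H_k$, $\mu$ is real and $\Omega=E$. Then $q=0$, only $w_1$ survives, and we recover the unitary formula~\cite{CC,FC}. For $q\neq0$ the stationary entropy is governed by $\mathcal S_1$, but the initial growth is governed by the larger quantity $\mathcal S_\infty$.

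\subsection{Growth rate and entanglement transition of the SSH chain}

For the SSH chain, Eq.~\eqref{eq:Hpsi} gives
\begin{equation}\label{eq:sshparams}
\Omega_k^2=4\cos^2(k/2)+g_k^2,\qquad\sin\vartheta_k=\frac{|g_k|}{\Omega_k},\qquad q_k=\frac{|\Omega_k-E_k|}{\Omega_k+E_k}.
\end{equation}
Since $\Omega_k^2-E_k^2=2\gamma g_k$, every supersonic term is present as soon as $\gamma>0$. In the rest of this section we assume $h\ne2$, $\gamma<\gamma_c$ and $(h,\gamma)\ne(0,0)$, which are exactly the conditions for $\sigma>0$.

In this model the ratio $t/\ell$ need not be fixed. We prove in Appendix~\ref{app:uniform} that
\begin{equation}\label{eq:uniform}
S(\ell,t)=\big(1+o(1)\big)\,\ell\,\sigma(t/\ell)\qquad\text{whenever }\ell\to\infty\text{ and }t/\ln\ell\to\infty .
\end{equation}
The condition on $t$ ensures that the logarithmic entropy of the initial state is negligible. In particular $S\simeq\Gamma t$ for $\ln\ell\ll t\ll\ell$, and $S\simeq\sigma(\infty)\ell$ for $t\gg\ell$, where
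\begin{align}
\Gamma&=\frac2\pi\int_{\mathcal R}dk\,|v_k|\ s\Big(\frac12+\frac{\cos(k/2)}{\Omega_k}\Big),\label{eq:Gamma}\\
\sigma(\infty)&=\frac1\pi\int_{\mathcal R}dk\ \eta\Big(\frac{4g_k^2E_k}{\Omega_k(\Omega_k+E_k)^2}\Big).\label{eq:sigmainf}
\end{align}
The velocity diverges at the exceptional points, but $\Gamma$ is finite because $\int_{\mathcal R}|v_k|\,dk$ is the total variation of $E_k$. After $k\to-k$, the argument of $\eta$ in Eq.~\eqref{eq:sigmainf} equals $1-\nu_k^2$ in the notation of Ref.~\cite{LTS}. Thus $\sigma(\infty)=2v(h,\gamma)$, where $v(h,\gamma)$ is the integral given there, which is the entropy per site.

The remaining statements of this section are derived in Appendix~\ref{app:critical}. The breaking of $\mathcal{PT}$ symmetry changes the way in which the entropy departs from linear growth. As $\tau\to0$,
\begin{equation}\label{eq:short}
\Gamma\tau-\sigma(\tau)=\begin{cases}O(e^{-c/\tau}),&\gamma<\gamma_{PT},\\[2pt] \mathcal B\,\tau^{3/2}\,(1+o(1)),&\gamma_{PT}<\gamma<\gamma_c,\end{cases}
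\end{equation}
with $c>0$, and with $\mathcal B>0$ given in Eq.~\eqref{eq:B}.

At the entanglement transition, with $\delta=\gamma_c-\gamma\to0^+$, we find
\begin{equation}\label{eq:critical}
\begin{aligned}
\Gamma&\simeq\frac8\pi\,s\big(\cos^2\tfrac\pi8\big)\sqrt\delta,&\qquad\sigma(\infty)&\simeq\frac{\delta\ln(1/\delta)}{2\sqrt{2(4-h^2)}},&\qquad&h<2,\\
\Gamma&\simeq\frac{2\ln2}{\pi}\sqrt{2h\delta},&\sigma(\infty)&\simeq\frac{\delta\ln(1/\delta)}{4\sqrt{h^2-4}},&&h>2 .
\end{aligned}
\end{equation}
The entanglement velocity $\Gamma/\sigma(\infty)$ therefore diverges as $1/(\sqrt\delta\,\ln(1/\delta))$. The ordinary pair picture would assign the whole stationary weight $\mathcal S_1$ to $m=1$. Its rate $\pi^{-1}\int_{\mathcal R}|v_k|\mathcal S_1\,dk$ is strictly smaller than $\Gamma$ for every $\gamma>0$. Near the transition it is $O(\delta\ln(1/\delta))$, so it has the wrong critical exponent.

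For $h<2$ we can also give the crossover near the transition. If $\delta\to0$ at fixed $\zeta=\tau\sqrt{(4-h^2)/(8\delta)}$, then
\begin{equation}\label{eq:crossover}
\sigma(\tau)\simeq2\tau\sqrt\delta\ \Upsilon(\zeta),\qquad
\Upsilon(\zeta)=\frac4\pi\int_0^1dy\ \eta\Big(\frac12-\frac12\exp\Big[-\frac{y^2}{\zeta\sqrt{1-y^2}}\Big]\Big).
\end{equation}
The function $\Upsilon$ does not depend on $h$. It tends to a constant for $\zeta\to0$, which gives linear growth, and behaves as $\ln\zeta/(8\zeta)$ for $\zeta\to\infty$. The linear regime thus ends at $t\sim\ell\sqrt\delta$. It is followed by a logarithmic growth with an extensive prefactor, $S\simeq\ell\,\delta\ln\zeta/\sqrt{2(4-h^2)}$.

\section{Discussion\label{sec:discussion}}

Our results refine those of Ref.~\cite{LTS} in three further respects. First, the volume-law coefficient was described there as vanishing linearly, whereas Eq.~\eqref{eq:critical} contains a logarithm. This correction is expected from the work of Granet, Zhang and Dreyer~\cite{GZD}, who found the same stationary behavior in a non-unitary circuit, and who also describe each mode by a M\"obius map. The growth rate and the crossover have no counterpart in those stationary calculations.

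Second, there is no volume law on the line $h=2$. The bands are flat there, so $\sigma\equiv0$, although the integral in Eq.~\eqref{eq:sigmainf} is positive for $\gamma<2$. The correlation matrix keeps oscillating, and the entropy of its time average is not the entropy of the state.

Third, it was suggested in Ref.~\cite{LTS} that a finite density of real modes should sustain a volume law in more general models. Related expectations appear in Refs.~\cite{SCM,Soares}. Our criterion gives the exact condition, and shows that real modes alone are not enough. For example, take three bands consisting of a dispersive real band and a pair $\pm i\gamma$. The $r$-particle energies have distinct imaginary parts for every $r$, so no initial state of Sec.~\ref{sec:model} develops a volume law.

Equation~\eqref{eq:main} justifies the form anticipated by B\'acsi and D\'ora~\cite{BD} on the line $\gamma=h$. It replaces each of their modes by an integral over momentum and supplies the weights. The $m$th term starts to saturate at $t=\ell/(2m\max_k|v_k|)$, which are the times they identified. The sum over pairs is a way of counting for one interval, and does not mean that the pairs are independent. For a disconnected subsystem one must return to Eq.~\eqref{eq:general}.

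That general formula has a precedent in unitary quenches which create finite multiplets of quasiparticles~\cite{BTC,BC}. There too, the entropy is obtained by restricting an auxiliary correlation matrix to the members inside the subsystem. Here the multiplet is infinite even for two bands, and it is generated by the normalization of the state.

\section{Conclusion\label{sec:conclusion}}

We have derived the scaling limit of the entanglement entropy for translation-invariant non-Hermitian free fermions, together with an exact criterion for a volume law and a closed form for two-band chains. In the SSH chain the result covers the evolution from linear growth to saturation. It shows that the growth rate and the stationary entropy vanish with different exponents at the transition.

Our statements concern the leading order. When $\sigma=0$ they give $S=o(\ell^D)$, and do not distinguish an area law from a logarithmic one. They also rely on translation invariance, so open boundaries and trajectories with quantum jumps are not covered. Models with pairing and the circuits of Refs.~\cite{GZD,SCM} are a natural next step, since their momentum sectors are also two-level systems.

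\begin{appendix}

\section{A Szeg\H o Theorem for Rapidly Oscillating Symbols\label{app:szego}}

We prove Eq.~\eqref{eq:general} through the moments of $G$, as was done for a unitary quench in Ref.~\cite{FC}. If $s$ is replaced by a continuous function $f$ on $[0,1]$ with $f(0)=0$, both sides are bounded by a constant times $\sup|f|$. By the Weierstrass theorem it suffices to take $f(\lambda)=\lambda^p$ with $p\ge1$.

For a compactly supported function $a:\mathbb R^D\to[0,1]$, let $a_\ell$ be multiplication by $a(j/\ell)$ on the physical lattice. Let $a_{k,x}$ be multiplication by $a(x+\tau u_m(k))$ on the auxiliary lattice. We define
\begin{equation}
M_\ell(a)=\ell^{-D}\tr(a_\ell P_t)^p,\qquad M(a)=\int\frac{dk}{(2\pi)^D}\int dx\ \tr\langle0|(a_{k,x}\hat F_k)^p|0\rangle .
\end{equation}
We must show that $M_\ell(a)\to M(a)$ when $a$ is the indicator function $1_\Lambda$.

\paragraph{Smoothing the boundary.}
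Choose a smooth $a^\epsilon$ equal to $1_\Lambda$ outside the $\epsilon$-neighborhood of $\partial\Lambda$. Replacing one factor at a time gives
\begin{equation}
|M_\ell(a^\epsilon)-M_\ell(1_\Lambda)|\le pn\,\ell^{-D}\sum_j|a^\epsilon-1_\Lambda|(j/\ell).
\end{equation}
The right side vanishes when $\ell\to\infty$ and then $\epsilon\to0$. For almost every $(k,x)$, none of the countably many points $x+\tau u_m(k)$ lies on $\partial\Lambda$. Then $a^\epsilon_{k,x}\to\chi_W$ strongly, and $M(a^\epsilon)\to M(1_\Lambda)$ by dominated convergence. We may therefore assume that $a$ is smooth.

\paragraph{Linearizing the phases.}
Write $a(x)=\int d\xi\,\hat a(\xi)e^{i\xi\cdot x}$, with $\hat a$ rapidly decreasing. The factor $e^{i\xi\cdot j/\ell}$ shifts momentum by $\xi/\ell$. With $\Xi_0=0$ and $\Xi_i=\xi_1+\dots+\xi_i$, we have exactly
\begin{multline}\label{eq:moment}
M_\ell(a)=\ell^{-D}\sum_ja(j/\ell)\int\frac{dk}{(2\pi)^D}\int\prod_{i=1}^{p-1}d\xi_i\,\hat a(\xi_i)\ e^{i\Xi_{p-1}\cdot j/\ell}\\
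\times\tr\big[P_t(k+\Xi_{p-1}/\ell)\cdots P_t(k+\Xi_0/\ell)\big].
\end{multline}
The integrand is bounded by $n\prod_i|\hat a(\xi_i)|$, and the integral is Lipschitz in $j/\ell$ uniformly in $\ell$ and $t$. The sum over $j$ can thus be replaced by $\int dx$, with an error $o(1)$. For $k$ in a patch and fixed $\Xi$, Eq.~\eqref{eq:PF} and Taylor's formula give
\begin{equation}
P_t(k+\Xi/\ell)=F_k\big(t\omega(k)+\tau\,\Xi\cdot\nabla\omega(k)\big)+o(1).
\end{equation}
By dominated convergence we may make this replacement in Eq.~\eqref{eq:moment}.

\paragraph{Averaging the fast phases.}
We restrict $k$ to a finite union $K$ of closed cubes inside the patches. In both $M_\ell$ and $M$ this costs at most a constant times the measure of the complement of $K$, which is arbitrarily small. On $K$ the Fourier series of $F_k$ converges absolutely and uniformly. Inserting it and integrating over the $\xi_i$, we obtain
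\begin{multline}
\int_K\frac{dk}{(2\pi)^D}\int dx\sum_{m_0,\dots,m_{p-1}}e^{-it(m_0+\dots+m_{p-1})\cdot\omega(k)}\,\tr\big[F_{m_{p-1}}\cdots F_{m_0}\big]\\
\times a(x)\prod_{i=1}^{p-1}a\big(x-\tau u_{m_i+\dots+m_{p-1}}(k)\big).
\end{multline}
By Eq.~\eqref{eq:RL}, only the terms with $m_0+\dots+m_{p-1}=0$ survive as $t\to\infty$. These are the closed paths of $p$ steps starting at the origin of the auxiliary lattice, and their sum is $\tr\langle0|(a_{k,x}\hat F_k)^p|0\rangle$. Hence $M_\ell(a)\to M(a)$, which completes the proof.

\section{Short and Long Times in the SSH Chain\label{app:uniform}}

We prove Eq.~\eqref{eq:uniform}. Passing to subsequences, we may assume that $t/\ell$ has a limit in $[0,\infty]$. A finite positive limit is covered by Eq.~\eqref{eq:main}, so two cases remain. Below, $C$ denotes constants independent of $\ell$, of $t\ge1$, and of the parameters $R$ and $K$ introduced later.

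\paragraph{The case $t/\ell\to\infty$.}
Strong subadditivity~\cite{LR,AM} and translation invariance make $S(\ell,t)$ concave in $\ell$, so $S(\ell,t)/\ell$ is non-increasing. For fixed $\ell_0$ and $\tau$ we therefore have, eventually,
\begin{equation}
\frac{S(\lfloor t/\tau\rfloor,t)}{\lfloor t/\tau\rfloor}\le\frac{S(\ell,t)}{\ell}\le\frac{S(\ell_0,t)}{\ell_0}.
\end{equation}
The left side tends to $\sigma(\tau)$. By Eq.~\eqref{eq:RL}, the right side tends to $\ell_0^{-1}\tr s(T_{\ell_0})$, where $T_{\ell_0}$ is the block Toeplitz matrix with symbol $F_0$. The Szeg\H o theorem for bounded Hermitian symbols~\cite{BS} states that this converges to $\int\frac{dk}{2\pi}\tr s(F_0)=\sigma(\infty)$ as $\ell_0\to\infty$. Letting also $\tau\to\infty$ proves the claim.

\paragraph{A bound on the symbol.}
For the other case we fix $1<p<3/2$ and first show that
\begin{equation}\label{eq:sobolev}
\|\partial_kP_t\|_{L^p(-\pi,\pi)}\le Ct .
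\end{equation}
Let $\lambda=E_k^2$ and $f(t)=\sin(\sqrt\lambda\,t)/\sqrt\lambda$. The evolved orbital is
\begin{equation}
\big[\dot f+2i\cos(k/2)f\big]\psi_0-ig_kf\,\psi',
\end{equation}
with squared norm $\dot f^2+\Omega_k^2f^2$. Let $\alpha(\lambda)$ be the polar angle of the real vector $(\dot f,f)$. Wherever $\Omega_k$ is bounded away from zero, $P_t$ is a smooth function of $(k,\alpha)$, and $\|\partial_kP_t\|\le C(1+|\partial_k\alpha|)$. From $\ddot f=-\lambda f$ we get $\partial_t(\dot f\,\partial_\lambda f-f\,\partial_\lambda\dot f)=f^2$, and hence
\begin{equation}
\partial_\lambda\alpha=\frac{\int_0^tf(t')^2\,dt'}{\dot f^2+f^2}\ge0 .
\end{equation}

For $\lambda\le0$, $f$ is increasing in time and $\partial_\lambda\alpha\le t$. For bounded $\lambda>0$ we have
\begin{equation}
\partial_\lambda\alpha\le C\min(t/\lambda,\,t^3),\qquad\alpha(\lambda)-\alpha(0)\le t\sqrt\lambda+\pi .
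\end{equation}
On any interval, $\int(\partial_\lambda\alpha)^pd\lambda$ is at most $\sup(\partial_\lambda\alpha)^{p-1}$ times the increase of $\alpha$. The interval $[0,t^{-2}]$ thus contributes at most $Ct^{3(p-1)}\le Ct^p$. An interval $[\lambda_1/2,\lambda_1]$ with $\lambda_1\ge t^{-2}$ contributes at most $Ct^p\lambda_1^{3/2-p}$, which is summable over dyadic $\lambda_1$. Since $\lambda(k)$ has two monotone branches and a bounded derivative, Eq.~\eqref{eq:sobolev} follows.

The function $\Omega_k$ vanishes only for $\gamma=h$ and $k=-\pi$. Near that point $g_k/\cos(k/2)$ is smooth, and $E_k=\sqrt{4-h^2}\cos(k/2)$. We then use the polar angle of $(\dot f,\cos(k/2)f)$ instead. Its derivative with respect to $\cos(k/2)$ is $t/[\dot f^2+\cos^2(k/2)f^2]\le Ct$, so Eq.~\eqref{eq:sobolev} holds in this case as well.

\paragraph{The case $\ln\ell\ll t\ll\ell$.}
For a symbol $a$, put $X[a]=\chi a(1-\chi)$. Let $\|X\|_p$ be the $\ell^p$ norm of the singular values $x_i$ of $X$. Since $G-G^2=X[P_t]X[P_t]^\dagger$, we have $S=\Sigma(X[P_t])$, where
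\begin{equation}
\Sigma(X)=\sum_i\eta\big(\min(4x_i^2,1)\big).
\end{equation}
The derivative of each summand is bounded by $Cx_i^{p-1}$. Mirsky's inequality states that the $\ell^p$ distance between the ordered singular values of $X$ and $X'$ is at most $\|X-X'\|_p$. Together with H\"older's inequality it gives
\begin{equation}\label{eq:lip}
|\Sigma(X)-\Sigma(X')|\le C\big(\|X\|_p+\|X'\|_p\big)^{p-1}\|X-X'\|_p .
\end{equation}

Suppose that $a$ is a trigonometric polynomial of degree at most $R$. Then $X[a]$ involves only the cells within distance $R$ of the two ends of the interval, and its non-zero singular values are independent of $\ell$ for $\ell\ge2R$. Moreover
\begin{equation}\label{eq:poly}
\|X[a]\|_p\le CR^{1/p}\|a\|_{L^p}.
\end{equation}
This is clear for $p=\infty$. For $p=1$ it follows by writing $a$, restricted to those cells, as an integral over plane waves. Interpolation gives the other values.

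We remove the jump at the zone boundary by writing
\begin{equation}
P_t=\frac{k}{2\pi}\big[P_t(\pi)-P_t(-\pi)\big]+a_t .
\end{equation}
The symbol $a_t$ is bounded and periodic, with $\|a_t'\|_{L^p}\le Ct$. Its de la Vall\'ee Poussin mean $a_t^R$, of degree at most $R$, satisfies $\|a_t-a_t^R\|_{L^p}\le Ct/R$~\cite{Zygmund}. We apply Eq.~\eqref{eq:poly} to $a_t^{2^{i+1}R}-a_t^{2^iR}$ and sum over $i\ge0$, as is usual for Hankel operators~\cite{Peller}. This gives
\begin{equation}\label{eq:tail}
\|X[a_t-a_t^R]\|_p\le CR^{1/p-1}t,\qquad\|X[a_t]\|_p\le Ct^{1/p},
\end{equation}
where the second bound follows from the first and Eq.~\eqref{eq:poly} with $R=\lceil t\rceil$.

Up to signs and a bounded factor, the jump contributes two copies of the matrix
\begin{equation}
\frac1{i+j-1}=\int_0^\infty du\ e^{-u(i-1/2)}e^{-u(j-1/2)},\qquad1\le i\le\ell,\quad j\ge1 .
\end{equation}
The integrand has rank one, and its norm is at most $[\min(\ell,1/(2\sinh u))/(2\sinh u)]^{1/2}$. The trace norm of this matrix is therefore $O(\ln\ell)$. Its operator norm is bounded, so the jump contributes $O((\ln\ell)^{1/p})$ to $\|X\|_p$.

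Now fix $K\ge1$ and take $R=\lceil Kt\rceil$. For $\ell\ge2R$ and $\ln\ell=o(t)$, Eqs.~\eqref{eq:lip} and~\eqref{eq:tail} give
\begin{equation}
\big|S(\ell,t)-\Sigma(X[a_t^R])\big|\le CK^{1/p-1}t+o(t).
\end{equation}
The second term on the left does not depend on $\ell$. The bound also applies to $\ell=2R$, for which $S(2R,t)/t\to2K\sigma(1/2K)$ by Eq.~\eqref{eq:main}. Hence
\begin{equation}
\limsup\big|S(\ell,t)/t-2K\sigma(1/2K)\big|\le CK^{1/p-1}.
\end{equation}
By monotone convergence $\sigma(\tau)/\tau\to\Gamma$ as $\tau\to0$. Letting $K\to\infty$ proves that $S(\ell,t)/t\to\Gamma$.

\section{Asymptotics of the Scaling Function\label{app:critical}}

For real $N>0$ let $\mathcal S_N=\sum_mw_m\min(m,N)$, which is the linear interpolation of Eq.~\eqref{eq:SN}. Equation~\eqref{eq:main} then reads
\begin{equation}\label{eq:dE}
\sigma(\tau)=\frac\tau\pi\int_{\mathcal R}|dE_k|\ \mathcal S_{N_k}(k),\qquad N_k=\frac1{2|v_k|\tau}.
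\end{equation}
We will use $\eta(u)=\frac u4[\ln(1/u)+O(1)]$ for small $u$, and the notation $\beta=\sqrt{|4-h^2|}$.

\paragraph{Small $\tau$.}
Concavity of $\eta$ gives $0\le\mathcal S_\infty-\mathcal S_N\le q^{2\lfloor N\rfloor}\mathcal S_\infty$. Away from exceptional points $v_k$ is bounded and $q_k$ is bounded away from one. The contribution of such momenta to $\Gamma\tau-\sigma(\tau)$ is exponentially small, which proves the first line of Eq.~\eqref{eq:short}.

For $\gamma_{PT}<\gamma<\gamma_c$, let the subscript $\pm$ denote values at the two exceptional points, and let $\varrho_\pm=\frac12|\partial_kE_k^2|_\pm>0$. Near these points $|v_k|\simeq\varrho_\pm/E$ and $\ln(1/q)\simeq2E/\Omega_\pm$. Setting $E=y\sqrt{\varrho_\pm\Omega_\pm\tau/2}$, we find that $N_k\to\infty$ and $q^{2N_k}\to e^{-y^2}$ as $\tau\to0$. The bound above dominates the integrand by a Gaussian in $y$. This gives the second line of Eq.~\eqref{eq:short}, with
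\begin{equation}\label{eq:B}
\mathcal B=\frac1\pi\sum_\pm\sqrt{2\varrho_\pm\Omega_\pm}\int_0^\infty dy\,\Big[\eta(\sin^2\vartheta_\pm)-\eta\big((1-e^{-y^2})\sin^2\vartheta_\pm\big)\Big].
\end{equation}
It is positive because $2\gamma g_\pm=\Omega_\pm^2>0$.

\paragraph{The transition for $h<2$.}
Put $E_*=\sqrt{4-\gamma^2}\simeq2\sqrt\delta$, and parametrize $\mathcal R$ by $\sin(k/2)=(E_*/\beta)\sin\phi$ with $|\phi|<\pi/2$. Then $E_k=E_*\cos\phi$ and, uniformly in $\phi$,
\begin{equation}
dk\simeq\frac{2E_*}\beta\cos\phi\,d\phi,\qquad|v_k|\simeq\frac\beta2|\tan\phi|,\qquad\sin^2\vartheta\to\frac12,\qquad1-q^2\simeq\sqrt2\,E_k .
\end{equation}
Equations~\eqref{eq:Gamma} and~\eqref{eq:sigmainf} give
\begin{equation}
\Gamma\simeq\frac{4E_*}\pi\,\eta(1/2),\qquad\sigma(\infty)\simeq\frac{E_*^2\ln(1/E_*)}{4\sqrt2\,\beta}.
\end{equation}
Since $\eta(1/2)=s(\cos^2\frac\pi8)$, this is the first line of Eq.~\eqref{eq:critical}.

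At fixed $\zeta\simeq\beta\tau/(\sqrt2E_*)$ we have $N_k\to\infty$ and $q^{2N_k}\to\exp[-\cos^2\phi/(\zeta|\sin\phi|)]$. Bounded convergence in Eq.~\eqref{eq:dE}, with $y=\cos\phi$, gives Eq.~\eqref{eq:crossover}. The behavior of $\Upsilon$ at large $\zeta$ follows from the expansion of $\eta$ and from $\int_0^1y^2(1-y^2)^{-1/2}dy=\pi/4$.

\paragraph{The transition for $h>2$.}
Now put $E_*=\sqrt{h^2-\gamma^2}\simeq\sqrt{2h\delta}$. The set $\mathcal R$ consists of two windows, next to $k=\pi$ and $k=-\pi$. Each is parametrized by $\cos(k/2)=(E_*/\beta)\sin\phi$ with $0<\phi<\pi/2$, and again $E_k=E_*\cos\phi$.

Next to $k=\pi$ we have $\sin\vartheta\to1$ and $1-q^2\simeq2E_k/h$. This window contributes $(2\ln2/\pi)E_*$ to $\Gamma$ and $E_*^2\ln(1/E_*)/(4h\beta)$ to $\sigma(\infty)$.

Next to $k=-\pi$ we have $|g_k|=O(E_*^2)$, so $\sin\vartheta\to0$ at fixed $\phi$. Also $\Omega_k+E_k$ is at least a constant times $E_*$, and therefore
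\begin{equation}
(1-q^2)\sin^2\vartheta\le\frac{4|g_k|\sin\vartheta}{\Omega_k+E_k}\le CE_*\sin\vartheta .
\end{equation}
By dominated convergence this window is negligible for both quantities, which gives the second line of Eq.~\eqref{eq:critical}.

For both $h<2$ and $h>2$ these estimates show that $\mathcal S_1=O(E_*\ln(1/E_*))$ uniformly on $\mathcal R$. Since $\int_{\mathcal R}|dE_k|=2E_*$, the rate predicted by the ordinary pair picture is $O(\delta\ln(1/\delta))$.

\end{appendix}

\end{document}
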